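# Large deviations for mean-field Gibbs measures from one finite partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved a large deviation principle (LDP) for mean-field Gibbs measures when the negative part of the interaction has all exponential moments. We show that it suffices for the partition function to be finite for a single particle number. This condition is necessary for the Gibbs measures to exist. The result holds on any measurable space, in the τ-topology, and at the critical temperature whenever the Gibbs measures exist there. For interactions of bounded VC dimension whose positive part has an exponential moment, we also show that the Gibbs measures exist exactly up to the threshold at which the mean-field free energy stops being bounded below. An example shows that this second statement fails for general interactions.

## 1. Setting and previous results

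Let $(S,\mathcal S,\alpha)$ be a probability space, let $k\ge2$, and let $W:S^k\to(-\infty,\infty]$ be symmetric and measurable. For a symmetric function $f$ of $j\le n$ variables, put
$$U_n(f)(x)=\binom nj^{-1}\sum_{I\subset\{1,\dots,n\},\ |I|=j}f(x_I).$$
Note that $U_n(U_s(f))=U_n(f)$ for $j\le s\le n$. Define
$$\gamma_n=e^{-nU_n(W)}\alpha^n,\qquad Z_n=\gamma_n(S^n),\qquad P_n=\gamma_n/Z_n,\qquad L_n=\frac1n\sum_{i=1}^n\delta_{x_i}.$$
We write $\nu^n$ for a product measure, $R^{(j)}$ for the marginal of $R$ on the first $j$ coordinates, and $\nu(f)=\int f\,d\nu$. For a probability $R$ and a finite measure $\gamma$, let $H(R|\gamma)=\int\log\frac{dR}{d\gamma}\,dR$ if $R\ll\gamma$, and $+\infty$ otherwise.

The model of Liu and Wu [LW], with interactions $W_2,\dots,W_k$ of orders $2,\dots,k$, is the case $W=\sum_jU_k(W_j)$. A σ-finite reference measure and a one-body potential can be absorbed into $\alpha$ and $W$.

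After Léonard [L], the LDP for $L_n$ under $P_n$ at speed $n$ was established in three main situations.

1. **$W$ is lower semicontinuous and bounded below.** This is due to Dupuis–Laschos–Ramanan [DLR], Berman [B1] and García-Zelada [GZ].

2. **All exponential moments are finite.** For $|W|$, see Eichelsbacher–Schmock [ES] and [B1]. Liu and Wu work on a Polish space and assume that the free energy is not identically infinite and that
$$\int e^{\lambda W^-}d\alpha^k<\infty\quad\text{for every }\lambda>0.\tag{1}$$
Hoeksema–Holding–Maurelli–Tse [HHMT] treat more general energies by approximation. They require exponential control of every multiple of the approximation error.

3. **One exponential moment is finite, uniformly in one variable.** Berman [B1] treats $k=2$, $S$ compact metric and, in our sign convention, $W$ upper semicontinuous with
$$\sup_x\int e^{-bW(x,y)}\alpha(dy)<\infty.\tag{2}$$
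He obtains the LDP for $\beta W$ when $0<\beta<b$. This includes the vortex model of Bodineau–Guionnet [BG].

In the introduction of the arXiv version of [B1], Berman asks whether the result in case 2 extends to kernels having exponential moments only in a finite range. Case 3 is his partial answer. To my knowledge these are the best general results available.

## 2. New results

Let $\mathcal M$ be the set of probability measures on $S$. Give it the τ-topology, generated by the maps $\nu\mapsto\nu(f)$ with $f$ bounded and measurable. If $S$ is Polish, an LDP in this topology implies the LDP in the weak topology.

For $\nu=\rho\alpha$, put $g_\nu(x)=W(x)+\frac1k\sum_{i=1}^k\log\rho(x_i)$. Define the free energy by
$$F(\nu)=\begin{cases}\int g_\nu\,d\nu^k&\text{if }\nu\ll\alpha\text{ and }g_\nu\in L^1(\nu^k),\\+\infty&\text{otherwise.}\end{cases}\tag{3}$$
It equals $H(\nu|\alpha)+\int W\,d\nu^k$ whenever both terms are finite.

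**Theorem 1.** *Suppose that $Z_r<\infty$ for some $r\ge k$.*

**(a)** *$F$ is bounded below and has τ-compact sublevel sets. For every $\Gamma\subset\mathcal M$ such that the events $\{L_n\in\Gamma\}$ are measurable,*
$$-\inf_{\Gamma^\circ}F\le\liminf_n\frac1n\log\gamma_n(L_n\in\Gamma)\le\limsup_n\frac1n\log\gamma_n(L_n\in\Gamma)\le-\inf_{\overline\Gamma}F.\tag{4}$$
*Moreover $\frac1n\log Z_n$ decreases to $-\inf F$. If $F\not\equiv+\infty$, then $P_n$ is well defined for $n\ge r$, and $L_n$ satisfies the LDP under $P_n$ with good rate function*
$$F(\nu)-\min F=\lim_n\tfrac1nH(\nu^n|P_n).$$

**(b)** *Let $\psi:S\to[0,\infty)$ be measurable. Suppose that for each $\lambda>0$ there is $s\ge k$ with*
$$\int e^{\lambda\sum_{i\le s}\psi(x_i)}d\gamma_s<\infty.\tag{5}$$
*Then $\{F<\infty\}$ is contained in $\mathcal M_\psi=\{\nu:\nu(\psi)<\infty\}$. Part (a) holds on $\mathcal M_\psi$ for the topology $\tau_\psi$ generated by the measurable $f$ with $|f|\le1+\psi$.*

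**(c)** *If $F\not\equiv+\infty$ has a unique minimizer $\nu_*$, then $P_n^{(j)}\to\nu_*^j$ in total variation for every $j$.*

The hypothesis cannot be weakened, since without it no $P_n$ exists.

The condition $F\not\equiv+\infty$, also present in [LW], cannot be dropped. Take $S=\mathbb N$, $\alpha$ of full support, and $W=+\infty$ on the diagonal and $0$ elsewhere. Then $L_n(\{x\})\le1/n$ for every $x$, $P_n$-almost surely, and no LDP holds on $\mathcal M$.

The form (3) is also needed. Take $W=-\frac1k\sum_i\log\rho_0(x_i)$, where $\rho_0$ is a positive probability density of infinite entropy. Then the minimizer $\rho_0\alpha$ has $H(\rho_0\alpha|\alpha)=\infty$.

For $\beta>0$, write $\gamma_n^\beta$, $Z_n^\beta$, $F_\beta$ for the objects associated with $\beta W$. With $\sup\emptyset=0$, set
$$\beta_{\rm mic}=\sup\{\beta>0:Z_n^\beta<\infty\text{ for some }n\}.$$
By Jensen's inequality, every $\beta\in(0,\beta_{\rm mic})$ belongs to this set.

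**Corollary 2.**

**(a)** *Let $0<\beta<\beta_{\rm mic}$. Then $F_\beta(\nu)=H(\nu|\alpha)+\beta\int W\,d\nu^k$ if $H(\nu|\alpha)<\infty$ and $W\in L^1(\nu^k)$, and $F_\beta(\nu)=+\infty$ otherwise. If $\beta_n\to\beta$, then (4) holds for $\gamma_n^{\beta_n}$ and $F_\beta$.*

**(b)** *If $\int e^{bW^-}d\alpha^k<\infty$ for one $b>0$, then Theorem 1 applies to $\beta W$ for all $0<\beta\le b/k$. The factor $1/k$ is optimal.*

Part (b) answers Berman's question. The theorems of Liu–Wu and Berman are special cases:

- Condition (1) gives $\beta_{\rm mic}=\infty$, so we recover the main theorem of [LW].
- If $\beta_{\rm mic}>1$ and $\int e^{\lambda\psi}d\alpha<\infty$ for all $\lambda$, then Hölder's inequality gives (5). On a Polish space with $\psi=\operatorname{dist}(\cdot,x_0)^p$, the topology $\tau_\psi$ is finer than the $p$-Wasserstein topology. So the Wasserstein LDP of [LW] holds with (1) replaced by $\beta_{\rm mic}>1$.
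- For $k=2$, Hölder's inequality gives $Z_n^\beta\le\big(\sup_x\int e^{-\frac{n}{n-1}\beta W(x,y)}\alpha(dy)\big)^{n-1}$. So (2) implies $\beta_{\rm mic}\ge b$. The normalization $\frac1n\sum_{i\ne j}W(x_i,x_j)$ corresponds to $\beta_n=\beta(n-1)/n$.

Our second theorem computes $\beta_{\rm mic}$ from the mean-field functional. It uses two conditions.

**(E)** $M:=\int e^{cW^+}d\alpha^k<\infty$ for some $c>0$.

**(VC)** There is $D<\infty$ such that, for every $t\in\mathbb R$, the family of sets $\{y\in S^{k-1}:W(x,y)\le t\}$, $x\in S$, has VC dimension at most $D$.

Condition (VC) holds if $S\subset\mathbb R^d$ and $W$ or $e^W$ is the restriction of a semialgebraic function. More generally, it holds for functions definable in an o-minimal structure [vdD, Ch. 5].

Let $\mathcal D$ be the set of probability measures with bounded density with respect to $\alpha$. Under (E), define
$$\beta_{\rm mac}=\sup\Big\{\beta>0:\ \inf_{\nu\in\mathcal D}\Big(H(\nu|\alpha)+\beta\int W\,d\nu^k\Big)>-\infty\Big\}.$$
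Microscopic and macroscopic thresholds of this kind are studied in [B2, §8].

**Theorem 3.** *Under (E) and (VC), $\beta_{\rm mic}=\beta_{\rm mac}$. Thus the LDP holds for every $0<\beta<\beta_{\rm mac}$, and no Gibbs measure exists for $\beta>\beta_{\rm mac}$.*

Condition (VC) cannot be omitted.

**Proposition 4.** *There is a pair interaction $W\le0$ on a countable space with $\beta_{\rm mic}=1$ and $\beta_{\rm mac}=\infty$. It satisfies $Z_2^1<\infty$, so Theorem 1 applies at the critical value.*

Here is a many-body example with an explicit sharp range.

**Corollary 5.** *Let $S\subset\mathbb R^d$ be bounded, open and nonempty, let $\alpha$ be normalized Lebesgue measure, and let $k=d+1$. Let $W=\log\Delta$, where $\Delta(x)$ is the volume of the simplex with vertices $x_1,\dots,x_{d+1}$; set $W=0$ on the null set $\{\Delta=0\}$. Then the LDP holds for $\beta W$ for every $0<\beta<1$. For $\beta\ge1$, $Z_n^\beta=\infty$ for all $n$.*

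For $d\ge2$, this model falls under none of cases 1–3 for any $\beta>0$.

**Sources of the methods.** Lemma 6 is a case of Finner's inequality [Fi] and goes back to Hoeffding [Ho] when $s$ divides $n$. The compactification in §3.3 is in the spirit of de Acosta's proof of Sanov's theorem [dA]. Lemma 8 adapts the regularity argument of Fox–Pach–Suk [FPS]. The conditioning in §5.3 is the correlation rounding technique of [RT, JKR].

## 3. Proof of Theorem 1

The idea is to apply Chebyshev's inequality with test functions of $r$ variables and to compare directly with $\gamma_r$. The kernel $W$ is never approximated, so no spare integrability is needed.

### 3.1. Preliminaries

For $s\ge k$ and symmetric measurable $\phi:S^s\to\mathbb R$, put
$$\Lambda_s(\phi)=\frac1s\log\int e^{s\phi}\,d\gamma_s.$$

**Lemma 6.** *For $n\ge s$, we have $\int e^{nU_n(\phi)}d\gamma_n\le e^{n\Lambda_s(\phi)}$.*

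*Proof.* Finner's inequality states the following. If each index $i\le n$ lies in exactly $p$ sets $I$ of a given family, and $f_I\ge0$, then
$$\int\prod_If_I(x_I)^{1/p}\,d\alpha^n\le\prod_I\Big(\int f_I\,d\alpha^{|I|}\Big)^{1/p}.$$
Use all sets of size $s$, with $p=\binom{n-1}{s-1}$ and $f_I=e^{s(\phi-U_s(W))}$. Since $\binom ns/p=n/s$, this is the claim. ∎

Taking $\phi=0$ shows that $\frac1n\log Z_n$ is nonincreasing.

**Lemma 7.** *If $Z_n<\infty$, then $F(\nu)=\frac1nH(\nu^n|\gamma_n)$ for all $\nu\in\mathcal M$.*

*Proof.* If $\nu\not\ll\alpha$ or $\nu^k(W=\infty)>0$, both sides are infinite. Otherwise $\nu^n\ll\gamma_n$, and the log-density equals $nU_n(g_\nu)$, $\nu^n$-almost everywhere. Its negative part is $\nu^n$-integrable because $\gamma_n$ is finite.

It therefore suffices to prove the following claim: if $g$ is a real symmetric kernel of order $j\le n$ and $U_n(g)\in L^1(\nu^n)$, then $g\in L^1(\nu^j)$.

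We use induction on $j$, the case $j=0$ being trivial. By Fubini's theorem, choose $z\in S^{n-j}$ with $U_n(g)(\cdot,z)\in L^1(\nu^j)$. Grouping terms by the number of variables taken from $x$ gives
$$\binom njU_n(g)(x,z)=g(x)+U_j(u)(x)$$
for a real symmetric kernel $u$ of order $j-1$. Thus $g+U_j(u)$ is integrable. Applying $U_n$ shows that $U_n(u)$ is integrable. By induction $u$ is integrable, and hence so is $g$. ∎

If some $Z_s$ vanishes, then $Z_n=0$ for $n\ge s$ and $F\equiv+\infty$, and the theorem is trivial. We assume from now on that all $Z_n$ are positive. Lemma 7 gives $F\ge-\frac1n\log Z_n$ for $n\ge r$.

A *step kernel* on $S^s$ is a symmetric function that is a finite linear combination of indicators of measurable boxes $B_1\times\dots\times B_s$. For $s\ge r$ and a symmetric probability $R$ on $S^s$,
$$\frac1sH(R|\gamma_s)=\sup_\phi\{R(\phi)-\Lambda_s(\phi)\},\tag{6}$$
where $\phi$ may range either over bounded symmetric measurable functions or over step kernels.

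Indeed, the Donsker–Varadhan formula gives (6) with all bounded measurable $\phi$. Each such $\phi$ is a limit in $L^1(R+\gamma_s)$ of uniformly bounded linear combinations of indicators of boxes. Symmetrizing preserves $R(\phi)$ and, by convexity, does not increase $\int e^{s\phi}d\gamma_s$.

### 3.2. Lower bound

Let $\nu\in\Gamma^\circ$ with $F(\nu)<\infty$. Choose a neighbourhood
$$N=\{\mu:|\mu(f_i)-\nu(f_i)|<\varepsilon\text{ for }i\le q\}\subset\Gamma,$$
and put $A_n=\{L_n\in N\}$. By the law of large numbers, $p_n:=\nu^n(A_n)\to1$. Jensen's inequality and the symmetry of $A_n$ give
$$\gamma_n(A_n)\ge\int_{A_n}e^{-nU_n(g_\nu)}d\nu^n\ge p_n\exp\Big(-\frac n{p_n}\int_{A_n}g_\nu(x_1,\dots,x_k)\,d\nu^n\Big).\tag{7}$$
The last integral tends to $F(\nu)$, since $g_\nu\in L^1(\nu^k)$ and $p_n\to1$. This proves the lower bound in (4).

### 3.3. Compactness and upper bound

Let $\mathcal X$ be the set of finitely additive probabilities on $\mathcal S$. It is closed in $[0,1]^{\mathcal S}$, hence compact, and it induces the τ-topology on $\mathcal M$.

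For a step kernel $\phi$ on $S^r$, the quantity $\nu^r(\phi)$ is a polynomial in finitely many values $\nu(B)$. It is therefore well defined and continuous on $\mathcal X$. Consequently
$$J(\nu)=\sup_{\phi\text{ step kernel}}\{\nu^r(\phi)-\Lambda_r(\phi)\}$$
is lower semicontinuous on $\mathcal X$. By (6) and Lemma 7, $J=F$ on $\mathcal M$.

We claim that $J=+\infty$ outside $\mathcal M$. Suppose that $J(\nu)<\infty$ and $B_j\downarrow\emptyset$. Test with $\phi_j=\frac\lambda r\sum_i1_{B_j}(x_i)$, where $\lambda>0$. Dominated convergence gives
$$\lambda\lim_j\nu(B_j)\le J(\nu)+\Lambda_r(0).$$
Since $\lambda$ is arbitrary, $\nu(B_j)\to0$, so $\nu$ is countably additive. This proves the claim. It follows that $\{F\le a\}=\{J\le a\}$ is compact for each real $a$.

Now let $a<\inf_{\overline\Gamma}F$. Then $J>a$ on the closure of $\Gamma$ in $\mathcal X$. By compactness there are step kernels $\phi_1,\dots,\phi_q$ with
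$$\Gamma\subset\bigcup_{j\le q}\{\nu:\nu^r(\phi_j)>a+\Lambda_r(\phi_j)\}.$$
Comparing sampling with and without replacement gives
$$|L_n^r(\phi)-U_n(\phi)|\le r^2\|\phi\|_\infty/n.\tag{8}$$
Chebyshev's inequality and Lemma 6 now yield, for all $n\ge r$,
$$\gamma_n(L_n\in\Gamma)\le\sum_{j\le q}e^{-n(a+\Lambda_r(\phi_j))+r^2\|\phi_j\|_\infty}\int e^{nU_n(\phi_j)}d\gamma_n\le e^{-na}\sum_{j\le q}e^{r^2\|\phi_j\|_\infty}.$$
This proves (4).

Taking $\Gamma=\mathcal M$ identifies the limit of $\frac1n\log Z_n$. The rest of (a) follows by normalization and from the identity $\frac1nH(\nu^n|P_n)=F(\nu)+\frac1n\log Z_n$.

### 3.4. Proof of (b)

Put $\psi_T=\psi1_{\{\psi>T\}}$ and $K_a=\{F\le a\}$. We first show that for all $a\in\mathbb R$ and $\delta>0$ there is $T\ge1$ such that
$$\nu(\psi_T)\le\delta\ \text{ for }\nu\in K_a,\qquad\gamma_n\big(L_n(\psi_T)>\delta\big)\le e^{-na}\ \text{ for large }n.\tag{9}$$

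Choose $\lambda>0$ with $\lambda\delta>a+\Lambda_r(0)+1$, and take $s$ as in (5). By Lemma 6 we may assume $s\ge r$. Put $\phi_T=\frac\lambda s\sum_{i\le s}\psi_T(x_i)$. Dominated convergence gives $\Lambda_s(\phi_T)\to\Lambda_s(0)\le\Lambda_r(0)$. Fix $T\ge1$ with $\Lambda_s(\phi_T)\le\Lambda_r(0)+1$.

Applying (6) to truncations of $\phi_T$ gives $F(\nu)\ge\lambda\nu(\psi_T)-\Lambda_r(0)-1$. This proves the first part of (9). The second part follows from Lemma 6 and Chebyshev's inequality.

In particular, $K_a\subset\mathcal M_\psi$. If $|f|\le1+\psi$, then $|f-f1_{\{\psi\le T\}}|\le2\psi_T$. So on $K_a$ the map $\nu\mapsto\nu(f)$ is a uniform limit of τ-continuous maps. Hence $K_a$ is $\tau_\psi$-compact. The proof of the lower bound is unchanged.

For the upper bound, let $a$ be smaller than the infimum of $F$ over the $\tau_\psi$-closure of $\Gamma$. The compact set $K_a$ is disjoint from this closure. Hence there are $\varepsilon>0$ and finitely many $f_i$ with $|f_i|\le1+\psi$ such that
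$$\max_i|\mu(f_i)-\nu(f_i)|\ge\varepsilon\qquad(\mu\in\Gamma,\ \nu\in K_a).$$
Apply (9) with $\delta=\varepsilon/8$, and let $\Gamma'=\{\mu\in\Gamma:\mu(\psi_T)\le\delta\}$. The bounded functions $f_i1_{\{\psi\le T\}}$ separate $\Gamma'$ from $K_a$ by at least $\varepsilon/2$. So the τ-closure of $\Gamma'$ misses $K_a$. Part (a) applied to $\Gamma'$, together with (9), gives $\limsup\frac1n\log\gamma_n(L_n\in\Gamma)\le-a$.

### 3.5. Proof of (c)

It suffices to treat marginals of order $s\ge r$. For bounded symmetric $\phi$ on $S^s$, Jensen's inequality and Lemma 6 give
$$P_n^{(s)}(\phi)\le\Lambda_s(\phi)-\tfrac1n\log Z_n\le\Lambda_s(\phi)+F(\nu_*).$$
By (6), $H(P_n^{(s)}|\gamma_s)\le sF(\nu_*)=H(\nu_*^s|\gamma_s)$.

By (a), $L_n(B)\to\nu_*(B)$ in probability for each $B\in\mathcal S$. Using (8) with $s$ in place of $r$, we get $P_n^{(s)}(\phi)\to\nu_*^s(\phi)$ for all step kernels. Put $Q_n=\frac12(P_n^{(s)}+\nu_*^s)$. Then (6) gives $\liminf H(Q_n|\gamma_s)\ge sF(\nu_*)$. Therefore
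$$0\le H(P_n^{(s)}|Q_n)+H(\nu_*^s|Q_n)=H(P_n^{(s)}|\gamma_s)+H(\nu_*^s|\gamma_s)-2H(Q_n|\gamma_s)\longrightarrow0.$$
Pinsker's inequality finishes the proof. ∎

## 4. Proof of Corollary 2

**(a)** Choose $\beta'>\beta$ and $n$ with $Z_n^{\beta'}<\infty$. Suppose that $F_\beta(\nu)<\infty$ with $\nu=\rho\alpha$, and put $\ell=\frac1n\sum_{i\le n}\log\rho(x_i)$. Then
$$(\beta'-\beta)\ell=\beta'\big(\ell+\beta U_n(W)\big)-\beta\big(\ell+\beta'U_n(W)\big).$$
Under $\nu^n$ the first bracket is integrable. The second has integrable negative part, as in Lemma 7. Hence $\ell^+$ is integrable. Since $(\log\rho)^-$ always lies in $L^1(\nu)$, we get $H(\nu|\alpha)<\infty$, and then $W\in L^1(\nu^k)$. This proves the formula for $F_\beta$.

Now let $\beta_n\to\beta$. The lower bound follows from (7), since $\beta_nW\to\beta W$ in $L^1(\nu^k)$.

For small $\varepsilon>0$ and large $n$, we have $\gamma_n^{\beta_n}\le\gamma_n^{\beta-\varepsilon}+\gamma_n^{\beta+\varepsilon}$. By the formula just proved, the function $b\mapsto\inf_{\overline\Gamma}F_b$ on $(0,\beta_{\rm mic})$ is either identically $+\infty$, or finite and concave. In the second case it is continuous. Apply Theorem 1 at $\beta\pm\varepsilon$ and let $\varepsilon\to0$.

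**(b)** For $k\beta\le b$ we have $Z_k^\beta=\int e^{-k\beta W}d\alpha^k<\infty$.

For optimality, let $\alpha$ be the standard exponential law and $W=-(x_1+\dots+x_k)$. The hypothesis holds for all $b<1$. On the other hand, $Z_n^\beta=(\int e^{k\beta x}d\alpha)^n$ is infinite for $\beta\ge1/k$. ∎

## 5. Proof of Theorem 3

Jensen's inequality gives $H(\nu|\alpha)+\beta\int W\,d\nu^k\ge-\frac1n\log Z_n^\beta$ for $\nu\in\mathcal D$. Hence $\beta_{\rm mic}\le\beta_{\rm mac}$.

Conditions (E) and (VC) are preserved when $W$ is multiplied by a positive constant. For the reverse inequality we may therefore assume
$$H(\nu|\alpha)+\int W\,d\nu^k\ge-C_0\qquad(\nu\in\mathcal D),\tag{10}$$
and we must show that $\beta_{\rm mic}\ge1$. Taking $\nu=\alpha$ shows that $W\in L^1(\alpha^k)$.

We first extend (10) from product measures to measures with small correlations, and then to all symmetric measures on sufficiently many particles.

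### 5.1. Finding a large box

The *slices* of a symmetric set $A\subset S^k$ are the sets $A_x=\{y:(x,y)\in A\}$, $x\in S$.

We use Haussler's packing bound [Ha]. In any probability space, consider a family of measurable sets of VC dimension at most $D$ whose pairwise symmetric differences have measure greater than $\eta\in(0,1)$. Such a family has at most $e(D+1)(2e/\eta)^D$ members.

**Lemma 8.** *Given $m\ge k$, $D$ and $\varepsilon\in(0,1)$, there is $K_0\ge1$ with the following property. Let $\nu\in\mathcal M$ and $E_1,\dots,E_m\in\mathcal S$. For each $k$-subset $I$ of $\{1,\dots,m\}$, let $A_I\subset S^k$ be a symmetric measurable set whose slices have VC dimension at most $D$. Suppose that*
$$\Omega=\{x\in E_1\times\dots\times E_m:x_I\in A_I\text{ for all }I\}$$
*has measure $p=\nu^m(\Omega)>0$. Then there is a measurable box $B=B_1\times\dots\times B_m$ with $B_i\subset E_i$ such that*
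$$\nu^m(\Omega\mid B)\ge1-\varepsilon,\qquad\log\frac1{\nu^m(B)}\le K_0\Big(1+\log\frac1p\Big).$$

*Proof.* Put $b=\binom mk$ and $\eta=\varepsilon p/(2kb)$. For each $I$, choose a maximal $\eta/2$-separated family of slices of $A_I$ in $L^1(\nu^{k-1})$. Assign each $x\in S$ to the first member within distance $\eta/2$ of its slice. This gives a measurable partition of $S$ such that two points of the same cell have slices at distance at most $\eta$.

Take the common refinement of these partitions and of the partitions $\{E_i,E_i^c\}$. Its number of cells satisfies
$$N\le2^m\big(e(D+1)(4e/\eta)^D\big)^b.$$

Let $X\sim\nu^m$. Obtain $X'$ by resampling each $X_i$ independently from $\nu$ conditioned on the cell of $X_i$. Replace the coordinates of $X_I$ by those of $X'_I$ one at a time. At each step, the other $k-1$ coordinates have law $\nu^{k-1}$ and are independent of the pair being exchanged. So each step changes $1_{A_I}$ with probability at most $\eta$. Summing over products $B$ of cells with positive measure, we obtain
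$$\sum_B\nu^m(\Omega\cap B)\,\nu^m(\Omega^c\mid B)=\mathbb P(X\in\Omega,\ X'\notin\Omega)\le kb\eta=\varepsilon p/2.$$

The boxes with $\nu^m(\Omega^c\mid B)>\varepsilon$ therefore carry at most $p/2$ of the mass of $\Omega$. One of the remaining boxes satisfies $\nu^m(\Omega\cap B)\ge p/(2N^m)$. This box has the required properties. ∎

### 5.2. Measures with small correlations

**Lemma 9.** *Assume (E), (VC) and (10). For each $\delta\in(0,1)$ there are $m\ge k$ and $K,C<\infty$ with the following property. If $\pi$ is a symmetric probability on $S^m$ with bounded density with respect to $\alpha^m$, and $\nu=\pi^{(1)}$, then*
$$\int(-W-\delta|W|)\,d\pi^{(k)}\le(1+\delta)H(\nu|\alpha)+KH(\pi|\nu^m)+C.$$

*Proof.* Choose $\varepsilon>0$ with $2\varepsilon\max(1,k/c)\le\delta/2$. Choose $m\ge k$ so that the proportion of tuples in $\{1,\dots,m\}^k$ with a repeated entry is at most $\varepsilon$. Let $K_0$ be given by Lemma 8 and put $K=2K_0$. The constants below do not depend on $\pi$.

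Write $\nu=\rho\alpha$. For integer arrays $t=(t_I)_{|I|=k}$ and $l=(l_i)_{i\le m}$ with $l_i\ge0$, put
$$G_{t,l}=\{x:\lceil W(x_I)\rceil=t_I,\ \lceil\log^+\rho(x_i)\rceil=l_i\text{ for all }I,i\},\qquad p_{t,l}=\nu^m(G_{t,l}).$$
These sets partition $S^m$ up to a null set. A bar will denote the average of an array. We claim that, whenever $p_{t,l}>0$,
$$-\bar t-\tfrac\delta2\overline{|t|}-(1+\tfrac\delta2)\bar l\le K\log(1/p_{t,l})+C_1.\tag{11}$$

Apply Lemma 8 with $A_I=\{W\le t_I\}$ and $E_i=\{\rho\le e^{l_i}\}$, so that $\Omega\supset G_{t,l}$. The measure $\mu_i=\nu(\cdot\mid B_i)$ has $\alpha$-density at most $e^{a_i}$, where
$$a_i=l_i-\log\nu(B_i)\ge0,\qquad\bar a\le\bar l+K_0\big(1+\log(1/p_{t,l})\big).\tag{12}$$
Let $\mu=\frac1m\sum_i\mu_i\in\mathcal D$. By convexity, $H(\mu|\alpha)\le\bar a$.

For a tuple $\mathbf i=(i_1,\dots,i_k)$, write $\mu_{\mathbf i}=\mu_{i_1}\otimes\dots\otimes\mu_{i_k}$ and $a_{\mathbf i}=\sum_ja_{i_j}$. Young's inequality $uv\le e^u+v\log^+v$ gives, for every measurable $A\subset S^k$,
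$$c\int_AW^+d\mu_{\mathbf i}\le M+\mu_{\mathbf i}(A)\,a_{\mathbf i}.$$
In particular $\int W\,d\mu_{\mathbf i}\le(M+a_{\mathbf i})/c$ for every tuple.

If the entries of $\mathbf i$ are distinct and form the set $I$, then $\mu_{\mathbf i}(A_I^c)\le\varepsilon$. In that case
$$\int W\,d\mu_{\mathbf i}\le t_I\,\mu_{\mathbf i}(A_I)+\int_{A_I^c}W^+d\mu_{\mathbf i}\le t_I+\varepsilon|t_I|+\frac{M+\varepsilon a_{\mathbf i}}c.$$
By symmetry, $a_{\mathbf i}$ has average $k\bar a$ both over tuples with distinct entries and over tuples with a repetition. Averaging over all tuples gives
$$\int W\,d\mu^k\le\bar t+2\varepsilon\overline{|t|}+\frac{M+2\varepsilon k\bar a}c\le\bar t+\tfrac\delta2\overline{|t|}+\tfrac\delta2\bar a+\frac Mc.$$
Apply (10) to $\mu$ and use (12). This proves (11).

Now put
$$\Phi=-U_m(W+\delta|W|)-\frac{1+\delta}m\sum_i\log^+\rho(x_i).$$
By (11), on $G_{t,l}$ we have
$$\Phi\le K\log(1/p_{t,l})+C_1+4-\tfrac\delta2\big(\overline{|t|}+\bar l\big),$$
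where the $4$ accounts for rounding. Hence
$$\int e^{\Phi/K}d\nu^m\le e^{(C_1+4)/K}\sum_{t,l}e^{-\delta(\overline{|t|}+\bar l)/(2K)}=:C_2<\infty.$$
The entropy inequality gives $\int\Phi\,d\pi\le KH(\pi|\nu^m)+K\log C_2$. Since $\int\log^+\rho\,d\nu\le H(\nu|\alpha)+1$, the lemma follows. ∎

### 5.3. Removing correlations by conditioning

Fix $\delta\in(0,1)$, and take $m,K,C$ from Lemma 9. Choose an integer $q\ge2mK/\delta$. Then choose $n>qm$ with $n/(n-qm)\le1+\delta$.

Let $R$ be a symmetric probability on $S^n$ with bounded density. Let $X\sim R$ and $h=\frac1nH(R|\alpha^n)$. For $0\le j<n$, put
$$h_j=\mathbb E\,H\big(\operatorname{Law}(X_{j+1}\mid X_1,\dots,X_j)\,\big|\,\alpha\big).$$
The conditional laws are defined through the density of $R$, and almost surely have bounded densities.

By exchangeability and convexity, $0\le h_0\le\dots\le h_{n-1}$. By the chain rule, $\sum_jh_j=nh$. Thus $h_{qm}\le(1+\delta)h\le2h$. So there is $j\in\{0,m,\dots,(q-1)m\}$ with $h_{j+m}-h_j\le2h/q$.

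Let $\pi_Y$ be the law of $(X_{j+1},\dots,X_{j+m})$ given $Y=(X_1,\dots,X_j)$. It is symmetric; let $\nu_Y$ be its one-point marginal. Then
$$\mathbb EH(\nu_Y|\alpha)=h_j\le(1+\delta)h,\qquad\mathbb EH(\pi_Y|\nu_Y^m)=\sum_{i=0}^{m-1}(h_{j+i}-h_j)\le\frac{\delta h}K.$$
Apply Lemma 9 to $\pi_Y$ and take expectations:
$$\int(-W-\delta|W|)\,dR^{(k)}\le(1+4\delta)h+C.$$

We have $-W-\delta|W|=-(1-\delta)W-2\delta W^+$. The entropy inequality also gives
$$c\int W^+dR^{(k)}\le H(R^{(k)}|\alpha^k)+\log M\le kh+\log M.$$
Therefore, with $C'$ independent of $R$,
$$-\theta\int W\,dR^{(k)}\le h+C',\qquad\theta=\frac{1-\delta}{1+4\delta+2k\delta/c}.\tag{13}$$

Apply (13) to $R=z_T^{-1}\min(e^{-\theta nU_n(W)},T)\,\alpha^n$, where $z_T$ is the normalizing constant. We obtain
$$\log z_T\le-\theta n\int W\,dR^{(k)}-nh\le nC'.$$
Letting $T\to\infty$ gives $Z_n^\theta<\infty$. Since $\theta\to1$ as $\delta\to0$, we conclude that $\beta_{\rm mic}\ge1$.

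Finally, for $0<\beta<\beta_{\rm mac}$ we have $W\in L^1(\alpha^k)$, so $F_\beta(\alpha)<\infty$ and Theorem 1 gives the LDP. ∎

## 6. The examples

### Proof of Proposition 4

For each $l\ge2$, choose a prime $q_l\in[l^2,2l^2]$. Let $S_l=\mathbb F_{q_l}^{2l^2+2}$, with uniform law $\alpha_l$, and let $A_l=\{(x,y)\in S_l^2:x\cdot y=0\}$. On the disjoint union $S=\bigsqcup_lS_l$, put
$$\alpha=a\sum_le^{-l}\alpha_l,\qquad W=-\sum_ll\,1_{A_l},$$
where $a$ normalizes $\alpha$.

*The microscopic threshold.* Since $\alpha_l^2(A_l)\le2/q_l$, we have $Z_2^1\le1+2a^2\sum_l1/q_l<\infty$.

Choosing vectors one at a time shows that $n$ independent uniform vectors of $S_l$ are pairwise orthogonal with probability at least $q_l^{-\binom n2}$. Thus
$$Z_n^\beta\ge a^ne^{(\beta-1)ln}(2l^2)^{-\binom n2}\quad\text{for every }l.$$
So $Z_n^\beta=\infty$ for all $n$ when $\beta>1$. Hence $\beta_{\rm mic}=1$.

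*The macroscopic threshold.* Let $\nu_l=\rho\alpha_l$ be a probability on $S_l$. Put $H_l=H(\nu_l|\alpha_l)$ and $u=\rho1_{\{\rho\le e^{l^2}\}}$, so that $\|u\|_{L^2(\alpha_l)}^2\le e^{l^2}$.

For a nontrivial additive character $\chi$ of $\mathbb F_{q_l}$, we have $1_{A_l}(x,y)=q_l^{-1}\sum_s\chi(s\,x\cdot y)$. Cauchy–Schwarz and Parseval's identity give
$$\iint_{A_l}u(x)u(y)\,d\alpha_l^2\le\frac1{q_l}+|S_l|^{-1/2}\|u\|_{L^2(\alpha_l)}^2\le\frac2{l^2}.$$
Also $\nu_l(\rho>e^{l^2})\le(H_l+1)/l^2$. Therefore
$$l\,\nu_l^2(A_l)\le\min\{l,\ (2H_l+4)/l\}.$$

So for every $\beta>0$ there is $C_\beta\ge0$ such that $\beta l\,\nu_l^2(A_l)\le H_l+C_\beta$ for all $l$ and all $\nu_l$. Write an arbitrary probability on $S$ as $\nu=\sum_lw_l\nu_l$. Then
$$-\beta\int W\,d\nu^2=\sum_lw_l^2\,\beta l\,\nu_l^2(A_l)\le\sum_lw_l(H_l+C_\beta)\le H(\nu|\alpha)+C_\beta.$$
Hence $\beta_{\rm mac}=\infty$. ∎

### Proof of Corollary 5

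The kernel $W$ is bounded above and $e^W$ is the restriction of a semialgebraic function. So (E) and (VC) hold.

We use Christ's determinant inequality [C], in the form given by Gressman [G, Theorem 1]. For $0<s<1$, $1/p=1-s/k$ and $f\ge0$,
$$\int\Delta(x)^{-s}\prod_{i=1}^kf(x_i)\,d\alpha^k\le C\|f\|_{L^p(\alpha)}^k.$$
For $\nu=\rho\alpha\in\mathcal D$, take $f=\rho^{1/p}$. The inequality becomes $\int e^{-sg_\nu}d\nu^k\le C$. By Jensen's inequality,
$$H(\nu|\alpha)+\int W\,d\nu^k\ge-s^{-1}\log C.$$
Thus $\beta_{\rm mac}\ge1$, and Theorem 3 gives the LDP for $0<\beta<1$.

Now let $\beta\ge1$. If $B\subset S$ is a ball of radius $\varepsilon\le1$, then $\Delta\le C_d\varepsilon^d$ on $B^k$. Hence
$$\gamma_n^\beta(B^n)\ge c_{n,\beta}\,\varepsilon^{dn(1-\beta)}\ge c_{n,\beta}>0,$$
with $c_{n,\beta}$ independent of $B$. Since $S$ contains infinitely many disjoint balls, $Z_n^\beta=\infty$. ∎

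This example also shows that Theorem 3 cannot be extended to the endpoint. At $\beta=1$ the mean-field functional is bounded below, but no Gibbs measure exists.
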